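\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{observation}{Observation}

\newcommand{\real}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vis}{\mathcal V}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Forcing 5 Collinear Points or a $k$-Clique\\ Takes Superpolynomially Many Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct planar sets of $n$ points with no five on a line, in which at most $2^{O(\sqrt{\log n\log\log n})}$ points pairwise see each other.
Hence the big-line-big-clique conjecture of K\'ara, P\'or, and Wood admits no polynomial bound, already for five collinear points.
The exponent $1/2$ of $\log n$ is best possible among point sets whose blockers use few ratios, as ours do.
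\end{abstract}

\section{Introduction}

Let $P$ be a finite subset of $\real^d$.
A pair of distinct points $x,y\in P$ is \emph{blocked with ratio} $t\in(0,1)$ if the point
\[z_t(x,y):=(1-t)x+ty\]
belongs to $P$.
The \emph{visibility graph} $\vis(P)$ has the points of $P$ as vertices and the unblocked pairs as edges.
We write $\omega$ for the clique number, and logarithms are in base~2.

Let $n(k,\ell)$ be the least integer, or $+\infty$ if there is none, such that every finite planar set $P$ of at least $n(k,\ell)$ points has $\ell$ points on a line or satisfies $\omega(\vis(P))\ge k$.

\begin{conjecture}[Big-line-big-clique~\cite{Kara}]\label{conj}
$n(k,\ell)$ is finite for all $k$ and $\ell$.
\end{conjecture}

Clearly $n(k,3)=k$.
Finiteness was proved for $k\le 4$ in~\cite{Kara}, for $(k,\ell)=(5,4)$ in~\cite{Addario}, and for $k=5$ in~\cite{Abel}, where the right order is $\ell^2$~\cite{Barat}.
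Bonnet~\cite{Bonnet} recently settled the case $(6,4)$.
His bound was then lowered to 880 by Cambie~\cite{Cambie}, and his result was extended to $K_7$ minus an edge in~\cite{Bhattacharya}.

In the other direction, the standard example is a generic projection of the grid $\{1,\dots,\ell-1\}^d$.
Two points whose coordinates have the same parities are blocked by their midpoint, so $n(k,\ell)>(\ell-1)^{\lfloor\log(k-1)\rfloor}$.
Aloupis et al.~\cite{Aloupis} studied the sets whose visibility graph is complete $k$-partite, and conjectured that they have $O(k^2)$ points.
For fixed $\ell$, every earlier lower bound that we know of is polynomial in $k$.
This left open the possibility that bounded collinearity forces a clique on $n^{\Omega(1)}$ points.

\medskip
We rule out this possibility for every $\ell\ge5$.

\begin{theorem}\label{thm:main}
For every large $n$, there is a set $P\subseteq\real^2$ of $n$ points, no five of them collinear, with $\omega(\vis(P))\le 2^{O(\sqrt{\log n\log\log n})}$.
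Consequently, for every $\ell\ge5$,
\[n(k,\ell)\ge 2^{\Omega(\log^2k/\log\log k)}.\]
\end{theorem}

The grid needs $k^{\Omega(1/\log\log k)}$ collinear points to reach this size.
Our points have coordinates in $\Z[\sqrt2]$.
A much shorter argument gives a weaker superpolynomial bound with integer coordinates.

\begin{theorem}\label{thm:int}
For every large $n$, there is a set $P\subseteq\Z^2$ of $n$ points, no five of them collinear, with $\omega(\vis(P))\le 2^{O((\log n)^{2/3})}$.
\end{theorem}

For $T\subseteq(0,1)$, call $P$ \emph{$(k,T)$-obstructed} if any $k$ of its points include a pair that is blocked with a ratio in $T$.
This implies $\omega(\vis(P))<k$.
The grid is obstructed with $T=\{1/2\}$, and our sets are obstructed with $|T|=O(\log^2k)$.
For such sets, a matching upper bound follows from known results in additive combinatorics.

\begin{theorem}\label{thm:upper}
For every $\varepsilon>0$ there is a constant $C$ such that, for all $k,\ell\ge2$ and $|T|\le k$, every finite $(k,T)$-obstructed planar set without $\ell$ collinear points has at most $2^{C(\log k\ell)^{2+\varepsilon}}$ points.
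\end{theorem}

Thus, for each fixed $\ell\ge5$, the largest sets as in Theorem~\ref{thm:upper} have size $2^{(\log k)^{2+o(1)}}$.
We suspect that this is also the order of $n(k,\ell)$, but we prove no upper bound for unrestricted ratios.
We also do not know whether $n(k,4)$ is superpolynomial.

Lattice points on high-dimensional spheres go back to Behrend~\cite{Behrend}.
They were used to block a set in general position with few points~\cite{Pach,Matousek}, and to create many collinear tuples without longer lines~\cite{Solymosi}.
Those constructions block many pairs.
We need a blocked pair in \emph{every} large subset, including the subsets that consist of blockers.
The idea of choosing the spheres at random comes from the lower bounds of Green~\cite{Green} and Hunter~\cite{Hunter} on van der Waerden numbers.
Our ambient set for Theorem~\ref{thm:main} is a cut-and-project set in the sense of Meyer~\cite{Meyer}.

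\paragraph*{Proof outline.}
We work in a large dimension $d$ and project to the plane at the end.
Our probabilistic tool says that a random set supplies blockers for all subsets at once, provided that their candidate blockers are well spread.

The lattice points on a line fall in at most two classes modulo~2.
We give each class of $\{1,\dots,N\}^d$ its own random radius, and keep its points on the sphere of that radius.
No five points are then collinear.
A pair that agrees modulo $2^e$ but not modulo $2^{e+1}$ has a candidate blocker of ratio $2^{-e}$ in \emph{another} class.
A clique can therefore branch only $N^{O(1)}$ ways at each of the $\log N$ binary digits.
This proves Theorem~\ref{thm:int}.

For Theorem~\ref{thm:main}, we bring this branching down to $d^{O(1)}$ by allowing only $d^{O(1)}$ radii.
Two problems arise.
First, a short segment no longer reaches another sphere.
We therefore work over $\Z[\sqrt2]$ and put the \emph{conjugates} of the points on spheres.
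A point can lie between $x$ and $y$ while its conjugate is far outside the segment joining their conjugates.
Second, the radii carry too little randomness to hit a candidate exactly.
We therefore perturb the spheres at every scale, gently enough to keep them strictly convex.

Given a large subset, we then pass to a part that is well spread both in space and modulo a power of $\sqrt2$.
The choice of radii brings some of its candidates near the right sphere.
Each scale of the perturbation brings a fraction of those closer, and in the end some candidate lies in $P$.
The last section proves Theorem~\ref{thm:upper}.

\section{Sampling blockers}

Throughout, $d$ is a sufficiently large integer and $\|\cdot\|$ is the Euclidean norm.
We first reduce the problem to constructions in $\real^d$.

\begin{observation}\label{obs:plane}
Let $P\subseteq\real^d$ be finite and $(k,T)$-obstructed, with no five collinear points, and let $n\le|P|$.
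Then some planar set of $n$ points has the same two properties.
If $P\subseteq\Z^d$, this set can be taken in $\Z^2$.
\end{observation}

\begin{proof}
Order $P$ by a linear form that is injective on $P$, and keep the first $n$ points.
As in~\cite[Observation~1]{Bonnet}, a blocker of two kept points is kept.
Now apply an integer $2\times d$ matrix that is injective on these points and sends their noncollinear triples to noncollinear triples.
Such a matrix exists, since we only ask that finitely many nonzero polynomials in its entries do not vanish.
Linear maps commute with $z_t$.
\end{proof}

Fix a set $A\subseteq\real^d$ with $|A|\le2^{d^2}$, a ratio $t$, and a reflexive symmetric relation on $A$, whose related points we call \emph{close}.
Points outside $A$ are close to nothing.
For a probability measure $\mu$ on $A$ and a set $S\subseteq A$, let
\[\rho(S):=\Pr[z_t(x,y)\in S],\qquad\text{where $x,y$ are independent with law $\mu$.}\]
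We say that $\mu$ is \emph{$\kappa$-spread} if, for every $w\in A$ and every $u$ in the support of $\mu$, both
\[\{v: z_t(u,v)\text{ is close to }w\}\quad\text{and}\quad\{v: z_t(v,u)\text{ is close to }w\}\]
have measure at most $\kappa$.
A random set $S'\subseteq A$ \emph{samples} a fixed set $S\subseteq A$ \emph{at rate} $p$ if each $z\in S$ lies in $S'$ with probability at least $p$, and these events are mutually independent over any set of points of $S$ no two of which are close.

\begin{lemma}\label{lem:sampling}
Suppose that $S'$ samples $S$ at rate $p$.
With probability at least $1-2^{1-d^2}$, the inequality
\begin{equation}\label{eq:sampling}
\rho(S')\ge\frac p2\,\rho(S)-\frac{3d^2}{s}-s^4\kappa
\end{equation}
holds simultaneously for all $\kappa>0$, all $\kappa$-spread measures $\mu$, and all integers $s\ge1$.
\end{lemma}

\begin{proof}
Consider a tuple $(x_1,\dots,x_s,y_1,\dots,y_s)\in A^{2s}$.
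Let $\sigma$ and $\sigma'$ count the index pairs $(a,b)$ for which $z_t(x_a,y_b)$ lies in $S$ and in $S'$, respectively.
Call the tuple \emph{generic} if no two distinct index pairs give close points.
For a generic tuple, independence yields
\[\mathbb E\,2^{-\sigma'}\le(1-p/2)^{\sigma}\le2^{-p\sigma/2}.\]
By Markov's inequality, $\sigma'\le p\sigma/2-3sd^2$ has probability at most $2^{-3sd^2}$.
There are at most $2^{2sd^2}$ tuples of length $2s$.
Hence, outside an event of probability $\sum_{s\ge1}2^{-sd^2}\le2^{1-d^2}$, every generic tuple of every length satisfies $\sigma'\ge p\sigma/2-3sd^2$.

Fix such an outcome $S'$ and a $\kappa$-spread measure $\mu$, and draw the $2s$ points independently from $\mu$.
Two distinct index pairs give close points with probability at most $\kappa$.
Indeed, one of the two points involves a variable that the other does not, and we can condition on all the other variables.
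So the tuple fails to be generic with probability at most $s^4\kappa$.
Every tuple satisfies
\[\sigma'\ge p\sigma/2-3sd^2-s^2\cdot\mathbf 1[\text{the tuple is not generic}].\]
Taking expectations and dividing by $s^2$ gives~\eqref{eq:sampling}.
\end{proof}

The measure in Lemma~\ref{lem:sampling} may depend on $S'$, which is how we will use it.

\section{Parity classes on random spheres}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Set $N:=2^{\lfloor\sqrt d\rfloor}$ and $A:=\{1,\dots,N\}^d$.
Two points are close if they are congruent modulo~2.
For each class modulo~2, independently, draw a uniform element of $\{1,\dots,dN^2\}$, and let $h(x)$ be the element drawn for the class of $x$.
Define
\[P:=\{x\in A:\|x\|^2=h(x)\}.\]
The integer points of a line meeting $A$ twice form a set $x+\Z v$, so they lie in at most two classes.
The points of $P$ in one class lie on a sphere.
Thus no five points of $P$ are collinear.

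The set $P$ samples $A$ at rate $p:=N^{-3}$.
Let $T:=\{2^{-e}:1\le e<\log N\}$.
The conclusion of Lemma~\ref{lem:sampling} fails for some $t\in T$ with probability less than $p/2$, while $\mathbb E\,|P|/|A|\ge p$.
We can therefore fix an outcome in which it holds for all $t\in T$ and $|P|\ge N^{d-3}/2$.

Let $X\subseteq P$ with $|X|>2^dN^{20\log N}$.
Among the intersections $Y$ of $X$ with a class modulo $2^e$, for $1\le e\le\log N$, choose one that maximizes $|Y|\,N^{20e}$.
Already for $e=1$ this quantity can exceed $N^{20\log N}$.
Hence $|Y|\ge2$, and so $e<\log N$.
Let $\mu$ be uniform on $Y$.
By maximality, every class modulo $2^{e+1}$ has measure at most $N^{-20}$.

Take $t:=2^{-e}$.
For $x,y\in Y$, the point $z_t(x,y)=x+(y-x)/2^e$ belongs to $A$.
Its class modulo~2, together with either of $x,y$, determines the other one modulo $2^{e+1}$.
So $\rho(A)=1$ and $\mu$ is $N^{-20}$-spread.
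With $s=N^4$, inequality~\eqref{eq:sampling} gives
\[\rho(P)\ge\tfrac12N^{-3}-(3d^2+1)N^{-4}>N^{-20}\ge\Pr[x=y].\]
Thus two distinct points of $Y$ are blocked.

We have shown that $P$ is $(2^{22d},T)$-obstructed, and $\log|P|=\Omega(d^{3/2})$.
Observation~\ref{obs:plane} concludes the proof.
\end{proof}

\section{Conjugates and rough spheres}

Let $R:=\Z[\sqrt2]$ and $\pi:=\sqrt2$.
The ring $R$ is a principal ideal domain, and $R/\pi^eR$ has $2^e$ elements.
The conjugate of $u=a+b\sqrt2$, with $a,b\in\mathbb Q$, is $\bar u:=a-b\sqrt2$.
Vectors are conjugated coordinatewise.
From now on, we set
\[L:=d^6,\qquad m:=\Big\lfloor\frac d{\log^2d}\Big\rfloor,\qquad N:=L^m,\qquad e_0:=\lceil\log(4N)\rceil,\qquad a_j:=L^{2j-1},\qquad p:=L^{-10}.\]
Note that $\log N$ and $e_0$ are both $\Theta(d/\log d)$.
Our ambient set is
\[A:=\{x\in R^d\cap[0,1)^d:\|\bar x\|\le2N\}.\]

\begin{lemma}\label{lem:ambient}
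The set $A$ has the following properties.
\begin{enumerate}
\item[(i)] If distinct $x,y\in A$ are congruent modulo $\pi^e$, with $e\ge0$, then $\|\bar x-\bar y\|_\infty>2^e$.
In particular, $|A|\le2^{d^2}$, and a class modulo $\pi^{e_0}$ contains at most one point of $A$.
\item[(ii)] At least $(N/d)^d$ points $x\in A$ satisfy $\|\bar x\|\le N$.
\item[(iii)] The points of $A$ on any line lie in at most two classes modulo $\pi$, and their conjugates are collinear.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A nonzero coordinate $u$ of $x-y$ has $|u|<1$, and $u\bar u$ is a nonzero integer multiple of $2^e$.
So $|\bar u|>2^e$.
Taking $e=0$ gives $|A|\le(4N+1)^d$.

(ii) For $b\in\Z$, the number $u=b\sqrt2-\lfloor b\sqrt2\rfloor$ lies in $R\cap[0,1)$, and $|\bar u|\le1+3|b|$.
Use such numbers as coordinates, with $|b|\le N/d$.

(iii) Suppose that the line contains two points of $A$, and let $x$ be one of them.
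The vectors of $R^d$ parallel to the line form a submodule of rank one, which is $Rv$ for some $v$.
The points $x+\tau v$, with $\tau\in R$, are congruent to $x$ or to $x+v$ modulo $\pi$.
Their conjugates are $\bar x+\bar\tau\bar v$.
\end{proof}

The next lemma provides ratios whose conjugates have any size we need.

\begin{lemma}\label{lem:ratios}
For all integers $e\ge8$ and $q\ge0$, there is a ratio $t=t_{e,q}\in(0,1)$ with $\pi^et\in1+\pi R$ such that $\bar t\in(\frac13,\frac23)$ if $q=0$, and $\bar t\in(L^q,L^q+1)$ if $q\ge1$.
In both cases, $|\bar t|$ and $|1-\bar t|$ lie between $L^q/3$ and $2L^q$.
\end{lemma}

\begin{proof}
The pairs $(t,\bar t)$ with $\pi^et\in1+\pi R$ form a translate of the lattice spanned by $2^{(1-e)/2}(1,\pm1)$ and $2^{(1-e)/2}(\sqrt2,\mp\sqrt2)$.
Every point of the plane is within $\ell_\infty$-distance $2^{-7/2}(1+\sqrt2)/2<1/6$ of such a pair.
So every open axis-parallel square of side $1/3$ contains one.
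\end{proof}

Let $T:=\{t_{e,q}:8\le e\le e_0,\ 0\le q\le m+1\}$, so that $|T|\le d^2$.

We now build a random perturbation of $N^2-\|w\|^2$.
Set $\gamma:=1/(2d+2)$.
Fix a smooth function $\psi\colon\real\to[0,1]$ that is supported in $(0,1)$, equals 1 on $[\gamma,1-\gamma]$, and satisfies $|\psi'|=O(d)$ and $|\psi''|=O(d^2)$.
For an open cube $Q=c+(0,L^j)^d$, define the bump
\[\beta_Q(w):=\prod_{i=1}^d\psi\big((w_i-c_i)/L^j\big).\]
For $-2\le j\le m$, let $\mathcal Q_j$ be the family of these cubes with
\[c\in L^j\Big(\Z^d+\frac b{d+1}(1,\dots,1)\Big)\quad\text{for some }b\in\{0,\dots,d\}.\]
It is a union of $d+1$ grids, so each point lies in at most $d+1$ of its cubes.
Moreover, each $w\in\real^d$ has $\beta_Q(w)=1$ for some $Q\in\mathcal Q_j$.
Indeed, each coordinate of $w$ is at distance less than $\gamma L^j$ from a wall of at most one grid, and there are more grids than coordinates.

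For each cube $Q$, independently, let $\xi_Q$ be uniform in $[-1,1]$ with probability $1/(d+1)$, and zero otherwise.
Define
\[\nu_j:=a_j\sum_{Q\in\mathcal Q_j}\xi_Q\beta_Q\quad(-2\le j\le m),\qquad
D_j(w):=N^2-\|w\|^2-\sum_{j'=j}^m\nu_{j'}(w)\quad(-2\le j\le m+1).\]
We call $D:=D_{-2}$ the \emph{depth}.
Its level sets are our rough spheres.

\begin{lemma}\label{lem:depth}
For every outcome, the following hold.
\begin{enumerate}
\item[(i)] $|D-D_j|\le L^{2j-2}$ everywhere, for $-2\le j\le m+1$.
In particular, $D\le2N^2$, and $D(w)\ge0$ implies $\|w\|\le2N$.
\item[(ii)] For all $u,v\in\real^d$ and $\lambda\in\real$, there is $\theta\in[\frac12,\frac32]$ such that
\[D\big((1-\lambda)u+\lambda v\big)=(1-\lambda)D(u)+\lambda D(v)+\theta\lambda(1-\lambda)\|u-v\|^2.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $|\nu_{j'}|\le(d+1)a_{j'}$, and these bounds sum over $j'<j$ to at most $2(d+1)L^{2j-3}\le L^{2j-2}$.
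The last two claims follow from the case $j=m+1$.

(ii) For $Q\in\mathcal Q_j$, the second partial derivatives of $a_j\beta_Q$ are $O(d^2/L)$.
Its Hessian thus has operator norm $O(d^3/L)$.
Each point lies in at most $(m+3)(d+1)\le d^2$ cubes in total, so the Hessian of $\sum_j\nu_j$ has norm $O(d^5/L)\le1$.
The eigenvalues of the Hessian of $D$ therefore lie in $[-3,-1]$.
The claim is now the error formula for linear interpolation along the line through $u$ and $v$, which is valid for every real $\lambda$.
\end{proof}

The allowed depths are the elements of
\[H:=\{b\,a_j:\ b,j\in\Z,\ 0\le b\le L^9,\ -3\le j\le m\}.\]
Note that $|H|\le L^{10}$.
For each class of $R^d$ modulo $\pi$, draw a uniform element of $H$, independently of everything else.
Let $h(x)$ be the element drawn for the class of $x$.
For $-2\le j\le m+1$, set
\[U_j:=\{z\in A:0\le D_j(\bar z)\le L^{2j+6}\},\qquad
S_j:=\{z\in A:|D_j(\bar z)-h(z)|\le a_{j-1}/2\}.\]
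Our point set is $P:=S_{-2}$.
Thus, with $\eta:=L^{-7}/2$,
\[P=\{z\in A:|D(\bar z)-h(z)|\le\eta\}.\]

\begin{lemma}\label{lem:five}
For every outcome, no five points of $P$ are collinear.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ambient}(iii), five collinear points would include three in the same class modulo $\pi$, and these three have collinear conjugates.
Call the conjugates $u,w,v$ in their order along the line, and write $w=(1-\lambda)u+\lambda v$.
By Lemma~\ref{lem:ambient}(i),
\[\lambda(1-\lambda)\|u-v\|^2=\|u-w\|\,\|w-v\|>1.\]
Lemma~\ref{lem:depth}(ii) gives $D(w)>\min\{D(u),D(v)\}+\frac12$.
However, the three depths are all within $\eta$ of the same element of $H$.
\end{proof}

Two kinds of sampling lead from the sets $U_j$ to $P$.

\begin{lemma}\label{lem:rates}
The following hold.
\begin{enumerate}
\item[(a)] Let $-2\le j\le m+1$, and call two points close if they are congruent modulo $\pi$.
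Conditionally on all the $\nu_{j'}$, the set $S_j$ samples $U_j$ at rate $p$.
\item[(b)] Let $-2\le j\le m$, and call $z,z'$ close if $\|\bar z-\bar z'\|_\infty\le L^j$.
Conditionally on $h$ and on the $\nu_{j'}$ with $j'>j$, the set $S_j$ samples $S_{j+1}$ at rate $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $L^{2j+6}=L^9a_{j-1}$, every number in $[0,L^{2j+6}]$ is within $a_{j-1}/2$ of an element of $H$.
That element is drawn with probability $1/|H|\ge p$, and different classes draw independently.

(b) A point $z\in S_{j+1}$ lies in $S_j$ exactly when $\nu_j(\bar z)$ falls in the closed interval of length $a_{j-1}$ centered at $D_{j+1}(\bar z)-h(z)$.
This interval is contained in $[-a_j,a_j]$.
Choose $Q\in\mathcal Q_j$ with $\beta_Q(\bar z)=1$.
It suffices that $a_j\xi_Q$ fall in the interval and that the other cubes of $\mathcal Q_j$ containing $\bar z$ have coefficient zero.
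The probability of this is at least
\[\frac1{d+1}\cdot\frac{a_{j-1}}{2a_j}\cdot\Big(1-\frac1{d+1}\Big)^d\ge L^{-3}\ge p.\]
If two points are not close, then no cube of $\mathcal Q_j$ contains both of their conjugates.
This gives the independence.
\end{proof}

\begin{lemma}\label{lem:good}
There is an outcome in which $|P|\ge2^{d^2/\log d}$ and the conclusion of Lemma~\ref{lem:sampling} holds for every $t\in T$ and for each of the samplings in Lemma~\ref{lem:rates}.
\end{lemma}

\begin{proof}
There are $2m+7$ samplings and at most $d^2$ ratios.
Applying Lemma~\ref{lem:sampling} conditionally to each, we see that the second requirement fails with probability at most $d^32^{1-d^2}<p^{m+4}/2$.

Let $A_0:=\{z\in A:\|\bar z\|\le N\}$.
Since $D_{m+1}(w)=N^2-\|w\|^2$, we always have $A_0\subseteq U_{m+1}$.
Reveal $h,\nu_m,\dots,\nu_{-2}$ in this order.
By Lemma~\ref{lem:rates}, each point of $A_0$ lies in $P$ with probability at least $p^{m+4}$.
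Hence some outcome meets the second requirement and has
\[|P|\ge\tfrac12p^{m+4}|A_0|\ge\tfrac12p^{m+4}(N/d)^d\ge N^{d/2}\ge2^{d^2/\log d}.\qedhere\]
\end{proof}

\section{Blocking a pair in every large subset}

Fix an outcome as in Lemma~\ref{lem:good}.
Let $X\subseteq P$ be any set with
\begin{equation}\label{eq:X}
|X|>2^{8d}L^{120(e_0+3m+1)}.
\end{equation}
The right-hand side is $2^{O(d)}$.
We will find a pair in $X$ that is blocked with a ratio in $T$.
In this section, cubes are closed and axis-parallel.

We begin with a Frostman-type selection, carried out in space and modulo powers of $\pi$ at the same time.

\begin{lemma}\label{lem:regular}
There are integers $0\le i\le m+1$ and $8\le e<e_0$, and a set $Y\subseteq X$, with the following properties, where $\mu$ is the uniform measure on $Y$.
\begin{enumerate}
\item[(i)] The set $Y$ lies in one class modulo $\pi^e$, and its conjugates lie in a cube of side $L^i$.
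\item[(ii)] Every class modulo $\pi^{e+1}$ has measure at most $L^{-120}$.
\item[(iii)] For every integer $-2m\le i'\le i$ and every cube $B$ of side $L^{i'}$, the set $\{y:\bar y\in B\}$ has measure at most $L^{-120(i-i')}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the sets $Y=\{x\in X\cap C:\bar x\in B\}$, where $C$ is a class modulo $\pi^e$ with $8\le e\le e_0$, and $B$ is a cube of side $L^i$ with $-2m\le i\le m+1$.
Choose $e,i,C,B$ to maximize the score $|Y|\,L^{120(e-i)}$.

One cube of side $L^{m+1}$ contains the conjugates of all points of $A$, and there are $2^{8d}$ classes modulo $\pi^8$.
By~\eqref{eq:X}, the maximum score exceeds $L^{120(e_0+2m)}$, which no single point can achieve.
So $|Y|\ge2$, and Lemma~\ref{lem:ambient}(i) gives $i\ge0$ and $e<e_0$.
Properties (ii) and (iii) follow from maximality, by refining the class or by replacing the cube.
\end{proof}

The function $h$ takes a single value $h_0$ on $Y$, and $0\le h_0\le2N^2+\eta$ by Lemma~\ref{lem:depth}(i).
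Let $g$ be the least integer with
\[g\ge i\quad\text{and}\quad h_0\le L^{2g+3}.\]
Then $0\le g\le m+1$.
Set $q:=g-i$ and $t:=t_{e,q}\in T$, and define $\rho$ from $\mu$ and $t$.

For $x,y\in Y$, write $z:=z_t(x,y)$.
As $\pi^et\in1+\pi R$ and $\pi^e$ divides $y-x$, we have
\begin{equation}\label{eq:z}
z\in R^d\cap[0,1)^d,\qquad z\equiv x+\frac{y-x}{\pi^e}\pmod\pi,\qquad \bar z=(1-\bar t)\bar x+\bar t\,\bar y.
\end{equation}
The ratio was chosen so that $\bar z$ is spread over distances of about $L^g$ and has depth about $L^{2g}$, up to bounded powers of $L$.
The next two lemmas make this precise.

\begin{lemma}\label{lem:start}
$\rho(U_{g-1})\ge\frac12$.
\end{lemma}

\begin{proof}
We claim that, with probability at least $\frac12$,
\begin{equation}\label{eq:depth}
L^{2g-3}\le D(\bar z)\le2L^{2g+3}.
\end{equation}
This suffices.
Indeed, Lemma~\ref{lem:depth}(i) then gives $\|\bar z\|\le2N$, so $z\in A$.
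It also gives $|D-D_{g-1}|\le L^{2g-4}$, so $0\le D_{g-1}(\bar z)\le L^{2g+4}$, as required.

We apply Lemma~\ref{lem:depth}(ii) with $\lambda=\bar t$.
Recall that $D(\bar x)$ and $D(\bar y)$ are within $\eta$ of $h_0$, and that $\|\bar x-\bar y\|^2\le dL^{2i}$.

If $q\ge1$, the minimality of $g$ gives $h_0>L^{2g+1}$.
For all $x,y\in Y$,
\[|D(\bar z)-h_0|\le4L^q\eta+\tfrac32\cdot4L^{2q}\cdot dL^{2i}\le10dL^{2g}\le h_0/2.\]
This implies~\eqref{eq:depth}.

If $q=0$, then $g=i$ and $\bar t\in(\frac13,\frac23)$.
Hence
\[\tfrac19\|\bar x-\bar y\|^2-\eta\le D(\bar z)\le h_0+\eta+dL^{2g}\le2L^{2g+3}.\]
By Lemma~\ref{lem:regular}(iii) with $i'=i-1$, we have $\|\bar x-\bar y\|_\infty>L^{g-1}/2$ with probability at least $1-L^{-120}$.
In that case, $D(\bar z)\ge L^{2g-2}/36-\eta\ge L^{2g-3}$.
\end{proof}

\begin{lemma}\label{lem:spread}
The measure $\mu$ is $L^{-60}$-spread for the relation of Lemma~\ref{lem:rates}(a).
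For $2\le r\le g+2$, it is $L^{-60r}$-spread for the relation of Lemma~\ref{lem:rates}(b) with $j=g-r$.
\end{lemma}

\begin{proof}
All points of $Y$ are congruent modulo $\pi$.
By~\eqref{eq:z}, the class of $z$ modulo $\pi$, together with either of $x,y$, determines the other one modulo $\pi^{e+1}$.
The first claim follows from Lemma~\ref{lem:regular}(ii).

For the second claim, fix $w\in A$ and one of $x,y$.
Both $|\bar t|$ and $|1-\bar t|$ are at least $L^q/3$.
So the condition $\|\bar z-\bar w\|_\infty\le L^{g-r}$ confines the conjugate of the other point to a cube of side $6L^{g-r-q}\le L^{i-r+1}$.
Since $i-r+1\ge-m-2\ge-2m$, Lemma~\ref{lem:regular}(iii) bounds the measure of these points by $L^{-120(r-1)}\le L^{-60r}$.
\end{proof}

We now descend through the scales.

\begin{lemma}\label{lem:descent}
For $1\le r\le g+2$, we have $\rho(S_{g-r})\ge L^{-11r}$.
\end{lemma}

\begin{proof}
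We proceed by induction on $r$.
If $r=1$, let $S:=U_{g-1}$ and use sampling~(a).
If $r\ge2$, let $S:=S_{g-r+1}$ and use sampling~(b).
By Lemma~\ref{lem:start} or the induction hypothesis, $\rho(S)\ge\frac12L^{-11(r-1)}$.
By Lemmas~\ref{lem:good} and~\ref{lem:spread}, inequality~\eqref{eq:sampling} holds with $S'=S_{g-r}$ and $\kappa=L^{-60r}$.
Taking $s:=L^{11r+1}$, we obtain
\[\rho(S_{g-r})\ge\frac L4\,L^{-11r}-\frac{3d^2}L\,L^{-11r}-L^{4-16r}\ge L^{-11r}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:descent} with $r=g+2$ gives $\rho(P)\ge L^{-11(m+3)}$.
On the other hand, Lemma~\ref{lem:regular}(iii) with $i'=-2m$ gives $\Pr[x=y]\le L^{-240m}$, which is smaller.
So there are distinct $x,y\in Y$ with $z_t(x,y)\in P$.
As $t\in(0,1)$, this pair is blocked.

The set $X$ was arbitrary subject to~\eqref{eq:X}.
Hence $P$ is $(2^{Cd},T)$-obstructed for an absolute integer constant $C$.
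It has no five collinear points by Lemma~\ref{lem:five}, and at least $2^{d^2/\log d}$ points by Lemma~\ref{lem:good}.

Given a large $n$, choose $d=O(\sqrt{\log n\log\log n})$ with $2^{d^2/\log d}\ge n$, and apply Observation~\ref{obs:plane}.
This proves the first statement.
Given a large $k$, take instead $d:=\lfloor(\log k)/C\rfloor$.
This proves the bound on $n(k,\ell)$.
\end{proof}

\section{Upper bound for few ratios}

We rely on two results.
The first is the Balog--Szemer\'edi--Gowers theorem, combined with the Pl\"unnecke--Ruzsa inequality (see~\cite[Chapters 2 and 6]{TaoVu}).

\begin{theorem}\label{thm:bsg}
Let $U,V,W$ be sets of size $n$ in an abelian group, and let $K\ge2$.
If at least $n^2/K$ pairs $(u,v)\in U\times V$ satisfy $u+v\in W$, then some $U'\subseteq U$ has $|U'|\ge n/K^{O(1)}$ and $|U'+U'|\le K^{O(1)}|U'|$.
\end{theorem}

The second is Raghavan's bound in the Freiman--Ruzsa theorem, which we state for the group $\real^2$.
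A \emph{convex progression} of dimension $r$ is a set $\varphi(Q\cap\Z^r)$, where $Q\subseteq\real^r$ is a convex body symmetric about the origin and $\varphi\colon\Z^r\to\real^2$ is a homomorphism.

\begin{theorem}[\cite{Raghavan}]\label{thm:rag}
For every $\delta>0$ there is a constant $C_\delta$ with the following property.
Let $B\subseteq\real^2$ be finite with $|B+B|\le K|B|$, and set $\Delta:=C_\delta(\log2K)^{1+\delta}$.
Then $B$ is covered by at most $2^\Delta$ translates of a convex progression of dimension at most $\Delta$ and size at most $2^\Delta|B|$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $P$ be as in the statement, and assume that $n:=|P|\ge2k$.
By Tur\'an's theorem, at least $n^2/(4k)$ pairs are blocked with a ratio in $T$.
So a single ratio $t$ serves at least $n^2/(4k^2)$ ordered pairs.
Apply Theorem~\ref{thm:bsg} to $(1-t)P$, $tP$, and $P$, and rescale.
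We get $B\subseteq P$ with $|B|\ge n/k^{O(1)}$ and $|B+B|\le k^{O(1)}|B|$.

Now apply Theorem~\ref{thm:rag} with $\delta=\varepsilon/2$, so that $\Delta=O_\varepsilon((\log k)^{1+\varepsilon/2})$.
For the resulting convex progression, write $M_\lambda:=\varphi(\lambda Q\cap\Z^r)$.
Some translate $x+M_1$ contains a set $B'\subseteq B$ with $|B'|\ge2^{-\Delta}|B|$, and hence $|M_1|\le4^\Delta|B'|$.

For $\lambda>0$ and $J\ge1$, we have
\begin{equation}\label{eq:cover}
|M_{J\lambda}|\le(2J+1)^r|M_\lambda|.
\end{equation}
To see this, take a maximal set of integer points of $J\lambda Q$ whose pairwise differences lie outside $\lambda Q$.
The translates of $\lambda Q\cap\Z^r$ by these points cover $J\lambda Q\cap\Z^r$.
The translates of $\lambda Q/2$ by these points are disjoint and lie in $(J+\frac12)\lambda Q$, so there are at most $(2J+1)^r$ of them.

Set $J:=\lceil20^\Delta\ell\rceil$, and suppose that $M_{1/J}$ contains a nonzero vector $v$.
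The $J|B'|$ sums $b+jv$, with $b\in B'$ and $1\le j\le J$, all lie in $x+M_2$.
Each point arises fewer than $\ell$ times as such a sum, because $P$ has no $\ell$ collinear points.
By~\eqref{eq:cover},
\[J|B'|<\ell\,|M_2|\le5^\Delta\ell\,|M_1|\le20^\Delta\ell\,|B'|,\]
a contradiction.
So $M_{1/J}=\{0\}$, and~\eqref{eq:cover} gives $|B'|\le|M_1|\le(2J+1)^\Delta$.
Therefore
\[\log n=O\big(\log k+\Delta(\Delta+\log\ell)\big)=O_\varepsilon\big((\log k\ell)^{2+\varepsilon}\big).\qedhere\]
\end{proof}

\paragraph*{AI disclosure.}
The proofs and the text of this paper were produced by an AI system.
They have not yet been checked by a human referee.

\end{document}
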